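\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\weak}{\rightsquigarrow}

\begin{document}

\title[Copula-based independence statistics]{A short proof of asymptotic normality for copula-based independence statistics in high dimensions}
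\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
B\"ucher and Pakzad proposed to test for higher-order dependence among $d$ variables by summing rank-based Cram\'er--von Mises statistics over all subsets of size $k=2,\dots,m$. Their main theorem states that these sums are jointly asymptotically normal. We give a short proof under weaker assumptions. The ranks are removed by an orthogonality argument, and what remains is one degenerate U-statistic in the independent observations. The theorem also asserts that, for $k=2$, five-wise independence suffices at every growth rate of $d$. We show that this assertion needs a correction: it is true if and only if $d=o(n)$, where $n$ is the sample size, and it becomes true at every rate under six-wise independence.
\end{abstract}

\keywords{Degenerate U-statistic; empirical copula; high dimensional statistics; $k$-wise independence; Moebius transform}

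\maketitle

\section{Introduction}

Let $\bm X_i=(X_{i1},\dots,X_{id})$, $i=1,\dots,n$, be independent copies of a random vector $\bm X=(X_1,\dots,X_d)$ with continuous marginal distribution functions $F_1,\dots,F_d$. The dimension $d=d_n$ tends to infinity, and the law of $\bm X$ may depend on $n$. For fixed $r\ge 2$, consider the hypothesis
\[
H_r:\ \text{any $r$ of the variables $X_1,\dots,X_d$ are mutually independent.}
\]
Sum-type tests such as those of \cite{LeuDrt18} and \cite{Yao18} are built from pairs of variables, and therefore target violations of $H_2$. To detect dependence of higher order, \cite{BucPak22} use the Moebius transform of the empirical copula process, which goes back to \cite{Deh81} and \cite{GenRem04}. They obtain a standardized statistic $Z_n(k)$ for each order $k\ge2$; see \eqref{eq:Z} below. Their main result (Theorem~3.1 there\footnote{Numbering and hypotheses are those of the arXiv version of April 2022. We have not compared them with the journal version.}) makes two assertions, each for two choices of scaling.
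\begin{enumerate}
\item[(A)] Under $H_5$, $Z_n(2)$ is asymptotically standard normal, whatever the growth of $d$.
\item[(B)] Under $H_{4m-3}$ and for $d=o(n^{1/(m-1)})$, the statistics $Z_n(2),\dots,Z_n(m)$ are asymptotically independent and standard normal.
\end{enumerate}
Their proof applies a martingale central limit theorem along the \emph{variables}, directly to the ranks. It needs mixed moments of up to eight ranks, checked by computer algebra, and counts of the ways in which four index sets can overlap. We know of no other proof. Later work on max-type statistics \citep{BucPak24} and on power sums of pairwise rank correlations \citep{Zha26} concerns different statistics.

The first aim of this paper is a simpler proof. Centred contributions of different index sets are orthogonal, so an $L^2$-approximation for a single set carries over to the sum over all sets. This lets us replace the ranks by uniform variables. The required moment bounds follow from the fact that a certain matrix of ranks has vanishing row sums. We then use a martingale along the \emph{observations}, which treats all orders $k$ at once. The argument proves (B) in full, with $H_{4m-3}$ weakened to $H_{2m}$ and with a weaker growth condition for every $m\ge3$.

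The second aim is to correct (A), which is false as stated. We prove it for $d=o(n)$, and we give a counterexample for every other sequence $d_n\to\infty$. We also prove that it holds for all sequences once $H_5$ is replaced by $H_6$. In particular, it holds under mutual independence.

Several ingredients are taken from earlier work. The centring of the rank matrices and the separation of their diagonals are those of \cite{BucPak22}, who also use orthogonality to bound the diagonal terms. The martingale argument for degenerate U-statistics with varying kernels is due to \cite{Hal84}. Closest to our overall plan is \cite{Yao18}, where a sum of pairwise distance covariances is reduced to such a U-statistic, with the null limit derived under mutual independence. The counterexample uses the classical construction of $r$-wise independent signs from BCH codes \citep{ABI86}. That central limit theorems for plain sums can fail under $r$-wise independence was shown by \cite{Pru98} and \cite{BraPru09}.

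Section~\ref{sec:bb} defines the statistics for a single index set, and Section~\ref{sec:asy} states the results. Section~\ref{sec:main} derives the limit theorem from two propositions. The counterexample is described in Section~\ref{sec:model}, and Section~\ref{sec:proofs} contains the remaining proofs. The only results quoted without proof, apart from basic probability, are the martingale central limit theorem and Rosenthal's inequality.

Limits are taken as $n\to\infty$, and $\weak$ denotes convergence in distribution. We write $\|\cdot\|_2$ for the $L^2$-norm, and $x_n\asymp y_n$ if the ratio of two positive sequences stays away from $0$ and $\infty$. The letters $A$ and $B$ denote subsets of $\{1,\dots,d\}$.

\section{Building blocks and their basic properties}\label{sec:bb}

Put $U_{ip}=F_p(X_{ip})$. The rows $\bm U_i=(U_{i1},\dots,U_{id})$ are i.i.d.\ with uniform margins. Under $H_r$, any $r$ of the columns $(U_{1p},\dots,U_{np})$ are independent. Let $R_{ip}$ be the rank of $U_{ip}$ within its column, and define
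\begin{align}
I^{(p)}_{i,j}
&=\frac1{n+1}\sum_{\ell=1}^n\Big(1_{\{R_{ip}\le\ell\}}-\frac\ell n\Big)\Big(1_{\{R_{jp}\le\ell\}}-\frac\ell n\Big)\label{eq:I}\\
&=\frac{2n+1}{6n}+\frac{R_{ip}(R_{ip}-1)+R_{jp}(R_{jp}-1)}{2n(n+1)}-\frac{\max(R_{ip},R_{jp})}{n+1}.\nonumber
\end{align}
The Cram\'er--von Mises statistic of \cite{GenRem04} for a set $A$ is
\[
S_{n,A}=\frac1n\sum_{i,j=1}^n\prod_{p\in A}I^{(p)}_{i,j}.
\]
The counterpart of \eqref{eq:I} for known margins is $K^{(p)}_{i,j}=K(U_{ip},U_{jp})$, where
\begin{equation}\label{eq:K}
K(u,v)=\int_0^1(1_{\{u\le t\}}-t)(1_{\{v\le t\}}-t)\diff t=\frac13+\frac{u^2+v^2}2-\max(u,v).
\end{equation}
Both $I^{(p)}_{i,j}$ and $K$ are symmetric and bounded by $1$ in absolute value. Write $\tilde I^{(p)}_{i,j}=I^{(p)}_{i,j}-\E I^{(p)}_{i,j}$.

\begin{lemma}\label{lem:one}
Fix $p$ and drop it from the notation.
\begin{enumerate}
\item[(a)] $\E I_{i,i}=a_n:=(n-1)/(6n)$, and $\E I_{i,j}=b_n:=-1/(6n)$ for $i\ne j$.
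\item[(b)] Almost surely, $\sum_j\tilde I_{i,j}=0$ for every $i$, and $\sum_i\tilde I_{i,i}=0$.
\item[(c)] $\int_0^1K(u,v)\diff v=0$ for every $u$, and $\E K_{1,2}^2=1/90$.
\item[(d)] $\|\tilde I_{1,2}-K_{1,2}\|_2\to0$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:prelim}. By (a), if $|A|=k$ and $H_k$ holds, then $S_{n,A}$ has mean
\[
\mu_n(k)=a_n^k+(n-1)b_n^k .
\]
Its variance under $H_k$ is denoted by $\sigma_n^2(k)$. The next observation will be used repeatedly.

\begin{lemma}\label{lem:orth}
Let $\xi_1,\dots,\xi_d$ be $2k$-wise independent random elements. For $1\le|A|\le k$, let $G_A$ be a finite linear combination of products $\prod_{p\in A}f_p(\xi_p)$ with bounded, centred factors. Then the $G_A$ are centred and pairwise orthogonal.
\end{lemma}

\begin{proof}
Each term of $G_AG_B$ involves at most $2k$ of the $\xi_p$, so its expectation factorizes over $p$. If $A\ne B$, an index $p$ that lies in only one of the two sets gives the factor zero. The same factorization gives $\E G_A=0$.
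\end{proof}

\section{Sum-type statistics and asymptotic results}\label{sec:asy}

For $k\ge2$, let
\[
T_n(k)=\sum_{|A|=k}S_{n,A},\quad
\nu_n(k)=\binom dk\mu_n(k),\quad
\delta_n^2(k)=\frac2{90^k}\binom dk,\quad
\bar\delta_n^2(k)=\sigma_n^2(k)\binom dk,
\]
and
\begin{equation}\label{eq:Z}
Z_n(k)=\frac{T_n(k)-\nu_n(k)}{\delta_n(k)}.
\end{equation}

\begin{theorem}\label{theo:main}
Let $d=d_n\to\infty$.
\begin{enumerate}
\item[(i)] Under $H_6$, we have $Z_n(2)\weak\Nc(0,1)$.
\item[(ii)] Fix $m\ge2$. Under $H_{2m}$, and if $d^{\max(m/2,\,m-2)}=o(n)$, we have
\[
\big(Z_n(2),\dots,Z_n(m)\big)\weak\Nc(0,1)^{\otimes(m-1)}.
\]
\end{enumerate}
In both statements, any of the $\delta_n(k)$ may be replaced by $\bar\delta_n(k)$.
\end{theorem}

Part (ii) contains (B), because $2m\le4m-3$ and $\max(m/2,m-2)\le m-1$ for all $m\ge2$. For $m=2$ it also gives (A) whenever $d=o(n)$.

\begin{corollary}
Under the assumptions of (ii), or of (i) with $m=2$, the test that rejects when $(m-1)^{-1/2}\sum_{k=2}^mZ_n(k)$ exceeds the standard normal $(1-\alpha)$-quantile has asymptotic level $\alpha$.
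\end{corollary}

The cases of (A) not covered by Theorem~\ref{theo:main} are false.

\begin{theorem}\label{theo:counter}
Let $d=d_n\to\infty$ with $\limsup d/n>0$. There are laws of $\bm X$ satisfying $H_5$ under which $Z_n(2)$ does not converge in distribution to $\Nc(0,1)$, for either scaling.
\end{theorem}

\begin{remark}
The martingale property in the proof of Proposition~6.4 of \cite{BucPak22} is obtained by treating a column as independent of all earlier columns together. This is correct under mutual independence, but it does not follow from $H_r$ for fixed $r$. A martingale along the rows avoids the problem, since the rows are always independent.
\end{remark}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

The proof has three steps. The two propositions below are proved in Sections~\ref{sec:step1} and~\ref{sec:step2}.

\medskip\noindent
\textbf{Step 1: Removing the ranks.} Let
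\[
M^*_A=\frac1n\sum_{i\ne j}\prod_{p\in A}K^{(p)}_{i,j}.
\]

\begin{proposition}\label{prop:rank}
Fix $k\ge2$. Then $\sigma_n^2(k)\to2/90^k$. Moreover, under $H_{2k}$ and if $d^{k-2}=o(n)$,
\[
\Big\|Z_n(k)-\frac1{\delta_n(k)}\sum_{|A|=k}M_A^*\Big\|_2\to0 .
\]
\end{proposition}

The first statement shows that the two scalings are asymptotically equivalent. Now fix real numbers $\lambda_2,\dots,\lambda_m$ whose squares sum to $1$, with $m=2$ in case (i). For $2\le|A|\le m$ put $w_A=\lambda_{|A|}/\delta_n(|A|)$, and define
\begin{equation}\label{eq:h}
h(\bm x,\bm y)=\sum_{2\le|A|\le m}w_A\prod_{p\in A}K(x_p,y_p),\qquad
h_{i,j}=h(\bm U_i,\bm U_j),\qquad
V_n=\frac2n\sum_{i<j}h_{i,j}.
\end{equation}
Since $V_n=\sum_Aw_AM_A^*$, Proposition~\ref{prop:rank} gives $\sum_k\lambda_kZ_n(k)=V_n+o_\Prob(1)$ in both cases of the theorem. By the Cram\'er--Wold device, it remains to prove that $V_n\weak\Nc(0,1)$.

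\medskip\noindent
\textbf{Step 2: A martingale along the observations.}

\begin{proposition}\label{prop:clt}
Assume $H_{2m}$ and $d\to\infty$. Then $\E h_{1,2}^2=1/2$. If, in addition, $\E|h_{1,2}|^3=o(n)$, then $V_n\weak\Nc(0,1)$.
\end{proposition}

\noindent
\textbf{Step 3: The third moment.} In case (ii), we have $\sup|h|\le\sum_A|w_A|=O(d^{m/2})=o(n)$. Hence $\E|h_{1,2}|^3\le\sup|h|\cdot\E h_{1,2}^2=o(n)$.

In case (i), the variables $\xi_p=K^{(p)}_{1,2}$ are six-wise independent, centred and bounded by $1$, and
\begin{equation}\label{eq:square}
h_{1,2}=\frac{\lambda_2}{2\delta_n(2)}\Big\{\Big(\sum_p\xi_p\Big)^2-\sum_p\xi_p^2\Big\},\qquad\delta_n(2)\asymp d .
\end{equation}
A term in the expansion of $\E(\sum_p\xi_p)^6$ vanishes unless each of its indices occurs at least twice, so this moment is $O(d^3)$. Therefore $\E|h_{1,2}|^3=O(1)$.

In both cases Proposition~\ref{prop:clt} applies, and the theorem follows. \qed

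\section{A five-wise independent model}\label{sec:model}

This section is needed only for Theorem~\ref{theo:counter}. Let $d\ge5$, and choose $r$ with $d\le2^r<2d$. Take distinct elements $t_1,\dots,t_d$ of the field $\F_{2^r}$, and regard $v_p=(1,t_p,t_p^3)\in\F_2\times\F_{2^r}\times\F_{2^r}$ as a vector in $\F_2^{2r+1}$. Let $\theta$ be uniform on $\F_2^{2r+1}$, and let $W_1,\dots,W_d$ be uniform on $[0,1]$, all independent. Put
\begin{equation}\label{eq:model}
\eps_p=(-1)^{\langle\theta,v_p\rangle},\qquad X_p=\frac{1+\eps_pW_p}2,\qquad p=1,\dots,d.
\end{equation}
Write $\theta_i$ for the copy of $\theta$ that generates the $i$th observation. Let $h$ be the kernel in \eqref{eq:h} with $m=2$ and $\lambda_2=1$.

\begin{lemma}\label{lem:model}
Model \eqref{eq:model} has uniform margins and satisfies $H_5$. Moreover,
\[
\pi_n:=\Prob(\theta_1=\theta_2)\asymp d^{-2},\qquad
\eta_n:=\E[h_{1,2}\mid\theta_1=\theta_2]\asymp d .
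\]
\end{lemma}

\begin{proof}
We claim that any five of the $v_p$ are linearly independent over $\F_2$. By the first coordinate, a vanishing sum of at most five of them has two or four terms. Two is impossible, as the $t_p$ are distinct. Four would give distinct $a,b,c,e\in\F_{2^r}$ with $a+b=c+e=:s\ne0$ and $a^3+b^3=c^3+e^3$. Since $a^3+b^3=s^3+abs$ and $c^3+e^3=s^3+ces$, we would get $ab=ce$. Then $a,b,c,e$ would be four roots of one quadratic, which is impossible. So any five of the $\eps_p$ are independent fair signs, and the first statement follows.

Next, $\pi_n=2^{-2r-1}\asymp d^{-2}$. Given $\theta$, the $X_p$ are independent, and $\Prob(X_p\le t\mid\theta)-t=-\eps_p\min(t,1-t)$. Given $\theta_1=\theta_2=\theta$, the $K^{(p)}_{1,2}$ are therefore independent, and by \eqref{eq:K} each has mean $\int_0^1\min(t,1-t)^2\diff t=1/12$. Hence $\eta_n=\binom d2/\{144\,\delta_n(2)\}\asymp d$.
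\end{proof}

The event $\theta_1=\theta_2$ thus carries a fixed share of $\E h_{1,2}^2$. Yet, unless $d=o(n)$, the expected number of such coincidences in the sample stays bounded along a subsequence. Section~\ref{sec:counterproof} shows that this rules out a standard normal limit.

\section{Remaining proofs}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}

For each $n$, let $D_1,\dots,D_n$ be bounded martingale differences with respect to a filtration $(\Fc_j)$, and put $\Sigma_n=\sum_j\E[D_j^2\mid\Fc_{j-1}]$. We use two classical facts.

\emph{Martingale central limit theorem} (\citealp{Bil95}, Theorem~35.12, in Lyapunov's form). If $\Sigma_n\to1$ in probability and $\sum_j\E|D_j|^3\to0$, then $\sum_jD_j\weak\Nc(0,1)$.

\emph{Rosenthal's inequality} (\citealp{HalHey80}, Theorem~2.12). For $q\ge2$, there is a constant $C_q$ depending only on $q$ such that
\begin{equation}\label{eq:ros}
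\E\Big|\sum_jD_j\Big|^q\le C_q\Big\{\E\Sigma_n^{q/2}+\sum_j\E|D_j|^q\Big\}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Almost surely, exactly $\ell$ of the ranks are at most $\ell$. Hence \eqref{eq:I} gives
\[
\sum_jI_{i,j}=0,\qquad\sum_iI_{i,i}=\frac1{n+1}\sum_{\ell=1}^n\ell\Big(1-\frac\ell n\Big)=\frac{n-1}6 .
\]
Taking expectations gives (a), by exchangeability, and subtracting them gives (b). For (c), apply Fubini's theorem in \eqref{eq:K}. The first identity is immediate, and
\[
\E K_{1,2}^2=\int_0^1\!\!\int_0^1\{\min(s,t)-st\}^2\diff s\diff t=\frac23\int_0^1t^3(1-t)^2\diff t=\frac1{90}.
\]
Finally, $R_{ip}/n-U_{ip}\to0$ in probability by the law of large numbers. So (d) follows from the closed forms in \eqref{eq:I} and \eqref{eq:K}, from $b_n\to0$, and from bounded convergence.
\end{proof}

\subsection{Proofs for Step 1}\label{sec:step1}

Let
\[
M_B=\frac1n\sum_{i\ne j}\prod_{p\in B}\tilde I^{(p)}_{i,j},\qquad
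N_B=\frac1n\sum_{i}\prod_{p\in B}\tilde I^{(p)}_{i,i}.
\]
By Lemma~\ref{lem:one}(b), both vanish if $|B|=1$. Under $H_{|B|}$, the joint law of $(M_B,M_B^*,N_B)$ depends only on $n$ and $|B|$. The next lemma is therefore a statement in fixed dimension.

\begin{lemma}\label{lem:second}
Fix $s\ge2$, let $|B|=s$, and assume $H_s$. Then $\E N_B^2=O(n^{-1})$, $\E M_B^2\to2/90^s$ and $\|M_B-M_B^*\|_2\to0$.
\end{lemma}

\begin{proof}
We drop the column index. The trace of $\tilde I$ vanishes, so $(n-1)\E[\tilde I_{1,1}\tilde I_{2,2}]=-\E\tilde I_{1,1}^2$. Hence
\[
\E N_B^2=\frac1n\big(\E\tilde I_{1,1}^2\big)^s+\frac{n-1}n\big(\E[\tilde I_{1,1}\tilde I_{2,2}]\big)^s=O(n^{-1}).
\]

For the other claims, it suffices to show that $\E[(M_B^*)^2]$, $\E[M_B^*M_B]$ and $\E[M_B^2]$ all tend to $2/90^s$. Let $(J,J')$ be $(K,K)$, $(K,\tilde I)$ or $(\tilde I,\tilde I)$, respectively, and put
\[
\rho_2=\E[J_{1,2}J'_{1,2}],\qquad\rho_3=\E[J_{1,2}J'_{1,3}],\qquad\rho_4=\E[J_{1,2}J'_{3,4}].
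\]
By symmetry, exchangeability of the rows and independence of the columns in $B$, the expectation in question equals
\begin{equation}\label{eq:rho}
\frac{n-1}n\big\{2\rho_2^s+4(n-2)\rho_3^s+(n-2)(n-3)\rho_4^s\big\}.
\end{equation}
Lemma~\ref{lem:one}(c) and (d) give $\rho_2\to1/90$. If $J'=K$, then $\rho_3=\rho_4=0$ by (c). If $J'=\tilde I$, multiply the identities $\sum_j\tilde I_{1,j}=0$ and $\sum_{i\ne j}\tilde I_{i,j}=0$ by $J_{1,2}$ and take expectations:
\[
\E[J_{1,2}\tilde I_{1,1}]+\rho_2+(n-2)\rho_3=0,\qquad
2\rho_2+4(n-2)\rho_3+(n-2)(n-3)\rho_4=0 .
\]
The first equation gives $\rho_3=O(n^{-1})$, and the second then gives $\rho_4=O(n^{-2})$. As $s\ge2$, \eqref{eq:rho} tends to $2/90^s$ in each case.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Let $|A|=k$. In the definition of $S_{n,A}$, write each factor as $\tilde I^{(p)}_{i,i}+a_n$ on the diagonal and as $\tilde I^{(p)}_{i,j}+b_n$ off it. Expanding the products gives a sum over $B\subset A$. The empty set contributes $\mu_n(k)$, and singletons contribute nothing. Thus
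\begin{equation}\label{eq:expand}
S_{n,A}-\mu_n(k)-M_A^*=\sum_{B\subset A,\ |B|\ge2}Q_B,
\end{equation}
where
\[
Q_B=\begin{cases}
a_n^{k-|B|}N_B+b_n^{k-|B|}M_B,&|B|<k,\\
N_B+M_B-M_B^*,&|B|=k.
\end{cases}
\]
Under $H_k$, Lemma~\ref{lem:second} and $b_n=O(n^{-1})$ show that $\E Q_B^2$ is $O(n^{-1})$ in the first case and $o(1)$ in the second. So \eqref{eq:expand} tends to zero in $L^2$. Since $\E[(M_A^*)^2]\to2/90^k$, we get $\sigma_n^2(k)\to2/90^k$.

Now sum \eqref{eq:expand} over all $A$ of size $k$. A set $B$ of size $s$ occurs $\binom{d-s}{k-s}$ times. Under $H_{2k}$, the $Q_B$ are orthogonal by Lemma~\ref{lem:orth}, applied to the columns. Hence
\begin{align*}
\Big\|T_n(k)-\nu_n(k)-\sum_{|A|=k}M_A^*\Big\|_2^2
&=\sum_{s=2}^k\binom{d-s}{k-s}^2\sum_{|B|=s}\E Q_B^2\\
&=o(d^k)+\sum_{2\le s<k}O\Big(\frac{d^{2k-s}}n\Big).
\end{align*}
This is $o(d^k)$ because $d^{k-2}=o(n)$. Since $\delta_n^2(k)\asymp d^k$, the proof is complete.
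\end{proof}

\subsection{Proofs for Step 2}\label{sec:step2}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
The definition of the weights gives
\[
\sum_A\frac{w_A^2}{90^{|A|}}=\frac12,\qquad\sum_Aw_A^2=O(1),\qquad\max_Aw_A^2=O(d^{-2}).
\]
Let $L(u,v)=\int_0^1K(u,t)K(v,t)\diff t$. Then $|L|\le1$ and $\int_0^1L(u,v)\diff v=0$. Apply Lemma~\ref{lem:orth} to the coordinates of $\bm U_1$. For all $\bm x,\bm y$ we obtain $\E h(\bm x,\bm U_1)=0$,
\[
g(\bm x,\bm y):=\E[h(\bm x,\bm U_1)h(\bm y,\bm U_1)]=\sum_Aw_A^2\prod_{p\in A}L(x_p,y_p),
\]
and $\E g(\bm x,\bm U_1)=0$. Write $g_{i,j}=g(\bm U_i,\bm U_j)$. Then
\begin{equation}\label{eq:g}
\sup|g|=O(1),\qquad\E g_{1,1}=\E h_{1,2}^2=\frac12,\qquad\E g_{1,2}^2\le\sum_Aw_A^4=O(d^{-2}).
\end{equation}
The last bound is Lemma~\ref{lem:orth} again, with $\xi_p=(U_{1p},U_{2p})$.

The variables $D_j=\frac2n\sum_{i<j}h_{i,j}$ sum to $V_n$ and are martingale differences for $\Fc_j=\sigma(\bm U_1,\dots,\bm U_j)$. Their conditional variances add up to
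\[
\Sigma_n=\frac4{n^2}\sum_{i}(n-i)g_{i,i}+\frac8{n^2}\sum_{i<i'}(n-i')g_{i,i'} .
\]
The first term is a sum of independent variables. By \eqref{eq:g}, it has mean $(n-1)/n$ and variance $O(n^{-1})$. The summands of the second term are centred and orthogonal, because $\E g(\bm x,\bm U_1)=0$. Its second moment is therefore $O(\E g_{1,2}^2)=O(d^{-2})$. Hence
\begin{equation}\label{eq:Sigma}
\E V_n^2=\E\Sigma_n=\frac{n-1}n,\qquad\|\Sigma_n-1\|_2\to0 .
\end{equation}

Given $\bm U_j$, the variables $h_{i,j}$ with $i<j$ are independent and centred, with variance $g_{j,j}=O(1)$. Applying \eqref{eq:ros} conditionally on $\bm U_j$ and summing over $j$ yields, for fixed $q\ge2$,
\begin{equation}\label{eq:lyap}
\sum_j\E|D_j|^q=O\big(n^{1-q/2}+n^{2-q}\E|h_{1,2}|^q\big).
\end{equation}
If $\E|h_{1,2}|^3=o(n)$, this tends to zero for $q=3$, and the martingale central limit theorem applies.
\end{proof}

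This completes the proof of Theorem~\ref{theo:main}.

\subsection{Proof of Theorem~\ref{theo:counter}}\label{sec:counterproof}

Consider model \eqref{eq:model}, with $m=2$ and $\lambda_2=1$. It satisfies $H_4$, so Proposition~\ref{prop:rank} with $k=2$ and the estimates \eqref{eq:g}--\eqref{eq:lyap} hold for every $d\to\infty$. In particular, it suffices to show that $V_n$ does not converge to $\Nc(0,1)$. Suppose that it does, and pass to a subsequence along which $d/n\to\gamma\in(0,\infty]$.

\medskip\noindent
\emph{The case $\gamma=\infty$.} Since $V_n\weak\Nc(0,1)$ and $\E V_n^2\to1$, the variables $V_n^2$ are uniformly integrable. Let $Y_n=\sum_{i<j}1_{\{\theta_i=\theta_j\}}$. Its mean $\kappa_n=\binom n2\pi_n$ tends to zero, so $\Prob(Y_n>0)\to0$. Consequently $\E[V_n^21_{\{Y_n>0\}}]\to0$.

On the other hand, the summands of $Y_n$ are pairwise independent, so $\E Y_n^2\le\kappa_n+\kappa_n^2$. Moreover, $\E[h_{i,j}1_{\{\theta_{i'}=\theta_{j'}\}}]=0$ unless $\{i,j\}=\{i',j'\}$: one of $i,j$ lies outside $\{i',j'\}$, and integrating over that row gives zero. Hence $\E[V_nY_n]=(n-1)\pi_n\eta_n$. By the Cauchy--Schwarz inequality,
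\[
\E[V_n^21_{\{Y_n>0\}}]\ge\frac{(\E[V_nY_n])^2}{\E Y_n^2}\ge\{2+o(1)\}\,\pi_n\eta_n^2 .
\]
By Lemma~\ref{lem:model}, the right-hand side stays away from zero. This is a contradiction.

\medskip\noindent
\emph{The case $\gamma<\infty$.} Here $\E h_{1,2}^4\le\sup h^2\cdot\E h_{1,2}^2=O(d^2)=O(n^2)$. So \eqref{eq:ros}, \eqref{eq:Sigma} and \eqref{eq:lyap} with $q=4$ give $\E V_n^4=O(1)$. Together with $V_n\weak\Nc(0,1)$, this forces $\E V_n^3\to0$.

In the expansion of $\E V_n^3$, a term vanishes if some row index occurs only once. Only repeated pairs and triangles remain, and $\E[h_{1,2}h_{1,3}h_{2,3}]=\E[h_{1,2}g_{1,2}]$. Thus
\[
\E V_n^3=\frac8{n^3}\Big\{\binom n2\E h_{1,2}^3+6\binom n3\E[h_{1,2}g_{1,2}]\Big\}.
\]
By \eqref{eq:g} and the Cauchy--Schwarz inequality, $\E[h_{1,2}g_{1,2}]=O(d^{-1})$. By \eqref{eq:square}, $h_{1,2}$ is bounded below by a constant. Jensen's inequality on the event $\theta_1=\theta_2$ therefore gives
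\[
\E h_{1,2}^3\ge\E[\max(h_{1,2},0)^3]-O(1)\ge\pi_n\eta_n^3-O(1).
\]
Since $\pi_n\eta_n^3\asymp d\asymp n$, we obtain $\liminf\E V_n^3>0$, again a contradiction. \qed

\begin{remark}
Assertion (A) also fails if $\bm X$ must consist of the first $d_n$ terms of one fixed sequence. Concatenate independent blocks of the form \eqref{eq:model} with lengths $2^3,2^4,\dots$, and let $d_n$ be the end of a block, with $d_n/n\to\infty$. Let $\theta$ be the vector that generates the last block. This block contains more than half of the coordinates, and pairs not contained in it contribute zero to $\eta_n$. So the orders in Lemma~\ref{lem:model} are unchanged, and the case $\gamma=\infty$ above applies.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Alon et~al.(1986)]{ABI86}
Alon, N., L.~Babai, and A.~Itai (1986).
A fast and simple randomized parallel algorithm for the maximal independent set problem.
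\emph{J. Algorithms}~7, 567--583.

\bibitem[Billingsley(1995)]{Bil95}
Billingsley, P. (1995).
\emph{Probability and Measure} (3rd ed.). Wiley.

\bibitem[Bradley and Pruss(2009)]{BraPru09}
Bradley, R.~C. and A.~R. Pruss (2009).
A strictly stationary, $N$-tuplewise independent counterexample to the central limit theorem.
\emph{Stochastic Process. Appl.}~119, 3300--3318.

\bibitem[B\"ucher and Pakzad(2022)]{BucPak22}
B\"ucher, A. and C.~Pakzad (2022).
Testing for independence in high dimensions based on empirical copulas.
arXiv:2204.01803. Journal version: \emph{Ann. Statist.}~52 (2024), 311--334.

\bibitem[B\"ucher and Pakzad(2024)]{BucPak24}
B\"ucher, A. and C.~Pakzad (2024).
The empirical copula process in high dimensions: Stute's representation and applications.
arXiv:2405.05597.

\bibitem[Deheuvels(1981)]{Deh81}
Deheuvels, P. (1981).
An asymptotic decomposition for multivariate distribution-free tests of independence.
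\emph{J. Multivariate Anal.}~11, 102--113.

\bibitem[Genest and R\'emillard(2004)]{GenRem04}
Genest, C. and B.~R\'emillard (2004).
Tests of independence and randomness based on the empirical copula process.
\emph{Test}~13, 335--370.

\bibitem[Hall(1984)]{Hal84}
Hall, P. (1984).
Central limit theorem for integrated square error of multivariate nonparametric density estimators.
\emph{J. Multivariate Anal.}~14, 1--16.

\bibitem[Hall and Heyde(1980)]{HalHey80}
Hall, P. and C.~C. Heyde (1980).
\emph{Martingale Limit Theory and Its Application}. Academic Press.

\bibitem[Leung and Drton(2018)]{LeuDrt18}
Leung, D. and M.~Drton (2018).
Testing independence in high dimensions with sums of rank correlations.
\emph{Ann. Statist.}~46, 280--307.

\bibitem[Pruss(1998)]{Pru98}
Pruss, A.~R. (1998).
A bounded $N$-tuplewise independent and identically distributed counterexample to the CLT.
\emph{Probab. Theory Related Fields}~111, 323--332.

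\bibitem[Yao et~al.(2018)]{Yao18}
Yao, S., X.~Zhang, and X.~Shao (2018).
Testing mutual independence in high dimension via distance covariance.
\emph{J. R. Stat. Soc. Ser. B}~80, 455--480.

\bibitem[Zhao et~al.(2026)]{Zha26}
Zhao, P., H.~Wang, and L.~Feng (2026).
Rank-based tests for mutual independence of high-dimensional random vectors via $L_q$ norm.
arXiv:2605.25380.

\end{thebibliography}

\end{document}
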